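\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\qq{\mathbb Q}\def\hh{\mathbb H}
\def\cB{\mathcal B}\def\cK{\mathcal K}\def\cE{\mathcal E}\def\cN{\mathcal N}
\def\ez{\epsilon}\def\kz{\kappa}\def\lz{\lambda}\def\ii{\mathrm i}
\def\vol{\operatorname{vol}}\def\lap{\lessapprox}

\title{\bf The optimal order in lattice point counting on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The analogue of the sphere problem on nilpotent groups, introduced by Garg, Nevo and Taylor, has so far been solved only for a few norms on Heisenberg groups. We solve it for Hebisch--Sikora balls and rational lattices in Carnot groups of every step $s\ge2$, leaving out finitely many dimension vectors in each step. If the layers have dimensions $d_1,\dots,d_s$, and $n$ and $Q$ are the topological and homogeneous dimensions, the optimal order of the error term is
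\[
Q-\min\Big\{\frac{n+1}{2},\ n-d_1+2,\ 2s-2+\min\{d_s,2\}\Big\}.
\]
On $\hh^q$ with $q\ge3$ this equals $2q-1$, the value that Gath conjectured for the Cygan--Kor\'anyi norm. We also prove the formula for the Cygan--Kor\'anyi norm itself on every step-two Carnot group with $d_2\ge3$. Gath's conjecture, in which $d_2=1$, remains open.

\section{Introduction}

By the \emph{optimal order} of an error term $\cE(t)$ we mean the infimum of all $\kz$ with $\cE(t)=O(t^\kz)$ as $t\to\infty$. For the number of integer points in a Euclidean ball of radius $t$ in $\rr^d$, the optimal order is $d-2$ when $d\ge4$, by work of Landau and Walfisz; see \cite{IKKN}. The expected values $1/2$ for $d=2$ and $1$ for $d=3$ are unproved. Recent progress on these two cases is in \cite{CGZZ,BK}.

Garg, Nevo and Taylor \cite{GNT} posed the same question on the Heisenberg group $\hh^q\cong\rr^{2q}\times\rr$. For the Cygan--Kor\'anyi balls $|v|^4+z^2\le t^4$ they bounded the error by $t^{2q}$, up to logarithms. Gath showed that this exponent is sharp for $q=1$ \cite{Gat20}, and lowered it to $2q-2/3$ for $q\ge3$ \cite{Gat22}. His mean square estimate suggested the following.

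\begin{conjecture}[Gath \cite{Gat22}]\label{conj}
For $q\ge3$, the optimal order for Cygan--Kor\'anyi balls in $\hh^q$ is $2q-1$.
\end{conjecture}

Mao and Yang \cite{MY} obtained the exponent $2q-1+241/753$ for $q\ge4$, through sums of the kind that govern the circle problem. Mao \cite{Mao} extended the problem to all step-two groups, where his error bound for the Cygan--Kor\'anyi norm is at best $O(t^{Q-2})$, with $Q$ the homogeneous dimension. He lists only two settings in which the optimal order is known: the Cygan--Kor\'anyi norm on $\hh^1$, and the norm $(|v|^2+|z|)^{1/2}$ on $\hh^q$. We know of no sharp result of this kind in step three or more.

Let $G$ be a Carnot group of step $s\ge2$, with Lie algebra $V_1\oplus\dots\oplus V_s$ and $[V_1,V_i]=V_{i+1}$. Put
\[
d_i=\dim V_i,\qquad n=\sum_i d_i,\qquad Q=\sum_i i\,d_i,\qquad d=d_1,\qquad m=n-d .
\]
Then $d\ge2$ and every $d_i\ge1$. Fix a basis adapted to the layers, with rational structure constants, and identify $G$ with $\rr^n$ by exponential coordinates. We write
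\[
x=(x^{(1)},\dots,x^{(s)})=(v,z)\in\rr^d\times\rr^m,\qquad \delta_tx=(tx^{(1)},\dots,t^sx^{(s)}).
\]
Throughout, $\Gamma$ is a \emph{rational lattice}, that is, a discrete cocompact subgroup of $G$ contained in $\qq^n$, and $D_\Gamma$ is the reciprocal of its covolume.

The \emph{Hebisch--Sikora balls} are the dilates of the Euclidean unit ball:
\[
\cB_t=\Big\{x\in G:\ \sum_{i=1}^s t^{-2i}|x^{(i)}|^2\le1\Big\}.
\]
By \cite{HS}, once the basis is multiplied by a small enough rational number, they are the metric balls of a left-invariant homogeneous distance. This construction is available on every Carnot group. Our results hold for any rational scaling of the basis. When $s=2$ we also consider the \emph{Cygan--Kor\'anyi balls} $\cK_t=\{|v|^4+|z|^2\le t^4\}$. The two error terms are
\[
\cE_\cB(t)=\#(\Gamma\cap\cB_t)-D_\Gamma\vol(\cB_1)\,t^Q,\qquad
\cE_\cK(t)=\#(\Gamma\cap\cK_t)-D_\Gamma\vol(\cK_1)\,t^Q .
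\]

\subsection{Main results}

Set
\begin{equation}\label{rho}
\ell=\begin{cases}2s-1,& d_s=1,\\ 2s,& d_s\ge2,\end{cases}\qquad
\rho=\min\Big\{\frac{n+1}2,\ m+2,\ \ell\Big\}.
\end{equation}
We call $G$ \emph{exceptional} if $d-m\in\{2,3\}$ and $n<2\ell$. This forces $n<4s$, so each step has only finitely many exceptional dimension vectors.

\begin{theorem}\label{T1}
Let $\Gamma$ be a rational lattice in a Carnot group $G$ of step $s\ge2$.
\begin{enumerate}
\item[(i)] If $G$ is not exceptional, the optimal order of $\cE_\cB$ is $Q-\rho$.
\item[(ii)] If $G$ is exceptional, then $\rho=\frac{n+1}2$, and the optimal order of $\cE_\cB$ lies in $[Q-\frac{n+1}2,\,Q-\frac n2]$.
\item[(iii)] If $d\le m$ and $n+1<2\ell$, there is a nonzero uniformly almost periodic function $P$ such that, for every $\ez>0$,
\[
\cE_\cB(t)=t^{Q-\frac{n+1}2}P(t)+O_\ez\big(t^{Q-\frac n2-1+\ez}\big).
\]
\end{enumerate}
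\end{theorem}

On $\hh^q$ we have $d=2q$, $m=1$ and $\ell=3$. This gives the counterpart of Conjecture \ref{conj}.

\begin{corollary}
For $q\ge3$, the optimal order for Hebisch--Sikora balls in $\hh^q$ is $2q-1$.
\end{corollary}

\begin{theorem}\label{T2}
Let $\Gamma$ be a rational lattice in a step-two Carnot group $G$ with $m\ge3$. Then the optimal order of $\cE_\cK$ is $Q-\rho$. Explicitly, it is $Q-7/2$ if $d=m=3$, and $Q-4$ in all other cases.
\end{theorem}

\begin{remark}
(1) Theorem \ref{T2} settles the Cygan--Kor\'anyi ball problem for the standard lattices in the quaternionic and octonionic Heisenberg groups. It does not cover $m=1,2$. In particular, we do not prove Conjecture \ref{conj}, nor do we improve the exponent of \cite{MY}.

(2) If one puts $s=1$ and $m=0$ in the definitions, the exceptional groups are $\rr^2$ and $\rr^3$, and $Q-\rho$ takes the conjectured values $1/2$ and $1$. For $d\ge4$ it equals $d-2$. Thus Theorem \ref{T1} extends the Landau--Walfisz exponent to higher step. In step two the exceptional pairs $(d,m)$ are $(3,1)$, $(4,1)$, $(4,2)$ and $(5,2)$. Proposition \ref{red} shows that each exceptional case is equivalent to a Euclidean problem, namely estimating the Riesz mean of order $\frac{d-2}2$ or $\frac{d-3}2$ in the $d$-dimensional sphere problem.

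(3) Part (iii) applies, for example, to every filiform Carnot group of step at least three.
\end{remark}

\subsection{The methods}

The three terms of \eqref{rho} have different origins. The first is the decay rate of the Fourier transform of the ball. The second reflects the discreteness of the values of $|v|^2$. The third comes from spheres that carry many lattice points.

For the upper bound we write a smoothed count as an integral of a product of theta functions. This device goes back to Jarn\'ik \cite{Jar}, and we bound each factor by the first minimum of a lattice, as G\"otze does \cite{Got}. The different layers live on the different scales $t,t^2,\dots,t^s$. Applying H\"older's inequality to the moments of the separate factors loses a power of $t$, even on $\hh^q$. We avoid this loss in two steps. Lemma \ref{pair} bounds how often the theta functions of two layers are large simultaneously. Lemma \ref{LP} shows that these pairwise constraints control any number of layers, and it produces the minimum in \eqref{rho}.

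What remains is a Riesz mean over the first layer, which we treat by classical arguments. On Heisenberg groups our problem is related to the lattice point problems for parabolas and paraboloids studied by Popov \cite{Pop} and by Chamizo and Pastor \cite{CP}. For $m\ge4$, the upper bound in Theorem \ref{T2} could also be reached by slicing along the centre. The case $m=3$ needs additional cancellation from the first layer.

We end with some notation. We write $e(y)=e^{2\pi\ii y}$, $y_+=\max\{y,0\}$, and $\omega_k$ for the volume of the unit ball in $\rr^k$. Fix $0<\ez<1/(10n)$ and let $t$ be large. Constants in $O(\cdot)$ and $\lesssim$ may depend on $G$, $\Gamma$ and $\ez$. The notation $X\lap Y$ means $|X|\lesssim t^{C\ez}Y$, where $C$ depends only on $G$. For $U\ge1$ we put $\langle f\rangle_U=U^{-1}\int_U^{2U}f(\tau)\,d\tau$, and $\mathbb P_U$ is the corresponding probability measure.

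\section{Proof of the main results}

We first replace $\Gamma$ by Euclidean cosets. Every lattice of $G$ lies, with finite indices, between two lattices that are also additive subgroups of $\rr^n$; see \cite[\S5.4]{CG}. Hence $K_0\zz^n\subset\Gamma\subset K_0^{-1}\zz^n$ for some positive integer $K_0$. The group product $x^{-1}\circ(x+y)$ is a polynomial in $(x,y)$ with rational coefficients that vanishes at $y=0$. So there is a multiple $K$ of $K_0$ such that this product lies in $K_0\zz^n$ whenever $x\in K_0^{-1}\zz^n$ and $y\in K\zz^n$. Consequently
\[
K\zz^n\subset\Gamma\subset K^{-1}\zz^n,\qquad \Gamma=\bigcup_b\Lambda_b,\qquad \Lambda_b=b+K\zz^n,
\]
where the union is disjoint and has $D_\Gamma K^n$ terms. Let $\Lambda_b'=b'+K\zz^d$ be the projection of $\Lambda_b$ to the first layer. Let $w_1\le\dots\le w_n$ be the layers of the $n$ coordinates, so that $\ell=w_{n-1}+w_n$.

\subsection{Theta sums}

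For $L\ge1$ and $\tau\in\rr$, define the height
\[
H_L(\tau)=\min\big\{\max\{h,|h\tau-aL^2|\}:\ h,a\in\zz,\ h\ge1\big\}.
\]
It is even in $\tau$, and Dirichlet's theorem gives $1\le H_L\le L$. Separating the cases $a=0$ and $a\ne0$, we obtain
\begin{equation}\label{H0}
H_L(\tau)\ge\min\{\tau,\ L^2/(2\tau)\},\qquad \tau\ge1 .
\end{equation}

\begin{lemma}\label{theta}
Uniformly in $L\ge1$ and $c,\beta,\tau\in\rr$,
\[
\Big|\frac1L\sum_{x\in c+\zz}e^{-\pi(1-\ii\tau)x^2/L^2}e(\beta x)\Big|\lesssim H_L(\tau)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Square the left side, write the two variables as $y\pm h/2$ with $h\in\zz$, and apply Poisson summation in $y$. The square is then at most
\[
\frac1L\sum_{p\in\mathcal L}e^{-\pi|p|^2/2},\qquad \mathcal L=\big\{L^{-1}(h,\,h\tau-aL^2):\ h,a\in\zz\big\}.
\]
The lattice $\mathcal L$ is unimodular, and its shortest nonzero vector has length $\lz$ with $H_L(\tau)/L\le\lz\lesssim1$. Its points lie, with spacing $\lz$, on parallel lines that are $1/\lz$ apart. The sum over $\mathcal L$ is therefore $O(1/\lz)$.
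\end{proof}

\begin{lemma}\label{pair}
Let $L,M\ge1$ and $1\le X,Y\le U/2$. Then
\[
\mathbb P_U\big(H_L\le X,\ H_M\le Y\big)\lesssim U^\ez\,\frac{XY}{M^2}\Big(1+\frac{XY}{L^2}\Big).
\]
\end{lemma}

\begin{proof}
For each $\tau$ in this set there are integers $h,a,k,c$ with
\[
1\le h\le X,\quad |h\tau-aL^2|\le X,\qquad 1\le k\le Y,\quad |k\tau-cM^2|\le Y .
\]
Since $X,Y\le U/2$, we have $1\le a\le3hU/L^2$ and $1\le c\le 3kU/M^2$. Restrict to dyadic ranges $h_0\le h<2h_0$ and $k_0\le k<2k_0$, and put $D=Xk_0+Yh_0$. Eliminating $\tau$ gives
\[
|akL^2-chM^2|\le2D .
\]
The positive integer $ch$ takes $O(h_0k_0U/M^2)$ values. For each of them, the positive integer $ak$ takes $O(1+D/L^2)$ values. Both products are $O(U^3)$, so by the divisor bound they determine $(h,a,k,c)$ up to $O(U^{\ez/2})$ choices.

A given quadruple confines $\tau$ to an interval of length at most $2\min\{X/h_0,Y/k_0\}\le4XY/D$. Hence these dyadic ranges contribute a probability
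\[
\lesssim U^{\ez/2}\,\frac{XY}{M^2}\Big(\frac{h_0k_0}{D}+\frac{h_0k_0}{L^2}\Big).
\]
As $h_0k_0\le D$ and $h_0k_0\le XY$, the lemma follows on summing over the ranges.
\end{proof}

A first consequence is
\begin{equation}\label{H2}
\langle H_L^{-2}\rangle_U\lesssim U^{2\ez}\min\{U,L\}^{-2}.
\end{equation}
For $U\le2L$ this follows from \eqref{H0}. For $U>2L$, take $M=L$ and $X=Y\le L$ in Lemma \ref{pair}, and sum over dyadic $X$.

From now on $L_i=t^i/K$ and $H_i=H_{L_i}$. For a fixed coset $\Lambda_b$ and $1\le k\le n$, put
\[
\vartheta_k(\tau)=Kt^{-w_k}\sum_{x\in b_k+K\zz}\exp\big(-\pi(1-\ii\tau)x^2/t^{2w_k}\big).
\]
Lemma \ref{theta} gives $|\vartheta_k|\lesssim H_{w_k}^{-1/2}$. Poisson summation gives, for every $A>0$,
\begin{equation}\label{cont}
\vartheta_k(\tau)=(1-\ii\tau)^{-1/2}+O_A(t^{-A}),\qquad |\tau|\le t^{w_k-\ez},
\end{equation}
because the term with dual variable $\nu$ has modulus at most $\exp(-\pi\nu^2L_{w_k}^2/(1+\tau^2))$.

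We also record two estimates for the first layer. By \eqref{H0}, \eqref{H2} and H\"older's inequality,
\[
\langle H_1^{-d/2}\rangle_U\lesssim U^{2\ez}\cdot
\begin{cases}\min\{U,t\}^{-d/2},& d\le4\ \text{or}\ U\le t,\\
t^{-2}\min\{1,U/t^2\}^{(d-4)/2},& d>4\ \text{and}\ U>t .\end{cases}
\]
Multiply by $U^{-m/2}$ and sum over dyadic $U$. On $[t,t^2]$ the resulting bound is a power of $U$, so it is largest at an endpoint. Therefore
\begin{align}
\int_{t^{1-\ez}}^\infty H_1^{-d/2}\,\tau^{-m/2-1}\,d\tau&\lap t^{-n/2}+t^{-m-2},\label{F1}\\
\int_{t^{2-\ez}}^\infty H_1^{-d/2}\,\tau^{-m/2-1}\,d\tau&\lap t^{-(n+m)/2}+t^{-m-2}.\label{F2}
\end{align}

\subsection{A mean value estimate for all layers}

Put $m'=\min\{m,2\}$ and
\[
\rho^*=\min\Big\{\frac{n+m'}2,\ m+2,\ \ell\Big\}\ge\rho .
\]

\begin{proposition}\label{mean}
For $t^2\le U\le t^{4s}$ we have $\big\langle\prod_{i=1}^sH_i^{-d_i/2}\big\rangle_U\lap t^{-\rho^*}$.
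\end{proposition}

The proof rests on the following inequality, which we establish afterwards.

\begin{lemma}\label{LP}
Let $1\le r\le s$, and let $x,\kz_1,\dots,\kz_s\ge0$ with $\kz_1\le1$. Suppose that
\begin{align}
\kz_i+\kz_j&\ge j-x+\min\{j-x,\,i\},&& 1\le i\le j\le r,\label{A}\\
\kz_j&\ge\max\{2,2x\},&& r<j\le s.\label{B}
\end{align}
Then $4x+\sum_i d_i\kz_i\ge2\rho^*$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{mean}]
Define $\sigma\ge2$ by $t^\sigma=4K^2U$. Let $r\ge1$ be the largest $i\le s$ with $L_i\le U/2$. For $j>r$ put $\kz_j=\sigma$. By \eqref{H0}, we have $H_j\gtrsim t^{\kz_j}$ on $[U,2U]$ for these $j$.

Split $[U,2U]$ into $O(\log^st)$ nonempty sets, each defined by conditions
\[
\tfrac12\,t^{\kz_i}<H_i\le t^{\kz_i},\qquad i\le r,
\]
with $1\le t^{\kz_i}\le L_i$. For one such set, define $x$ by
\[
2x=\max\Big\{0,\ \max_{i\le j\le r}\ \min\{2j-\kz_i-\kz_j,\ 2(i+j-\kz_i-\kz_j)\}\Big\}.
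\]
Then \eqref{A} holds, and by Lemma \ref{pair} the set has probability $\lap t^{-2x}$.

For $j\le r$, inequality \eqref{H0} gives $t^{\kz_j}\ge L_j^2/(4U)$, that is, $2j-\kz_j\le\sigma$. Hence $2x\le\sigma$, and \eqref{B} holds too. By Lemma \ref{LP}, the set contributes
\[
\lap t^{-2x-\frac12\sum_i d_i\kz_i}\le t^{-\rho^*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{LP}]
Taking $i=j$ in \eqref{A} gives $\kz_j\ge j-x$ for $j\le r$. Put $\eta=\ell-2s+1\in\{0,1\}$ and
\[
\Sigma=\sum_i d_i\kz_i,\qquad \Sigma_j=2\kz_1+\kz_2+\dots+\kz_j,\qquad \Sigma^*=\Sigma_s+\eta\kz_s\le\Sigma .
\]

\emph{Case 1: $x\ge2$.} We claim that $\Sigma_j\ge4(j-x)-2$ for all $j\le s$. This is trivial for $j\le2$. For $3\le j\le r$, apply \eqref{A} to the pairs $(j-2,j)$ and $(\max\{j-3,1\},j-1)$. They contribute $2(j-x)$ and $2(j-1-x)$ respectively. For $j>r$ the claim follows by induction, since $\kz_j\ge4$.

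If $\eta=1$, then also $\Sigma^*\ge4(s-x)$. This is trivial for $s=2$, follows from $\kz_s\ge2$ for $s>r$, and follows from the pairs $(s-2,s)$ and $(s-1,s)$ for $3\le s=r$. So for either value of $\eta$ we have $4x+\Sigma\ge2\ell\ge2\rho^*$.

\emph{Case 2: $1\le x<2$.} By \eqref{A} and \eqref{B},
\begin{equation}\label{c2}
\kz_j\ge2-x\quad\text{and}\quad\kz_1+\kz_j\ge4-2x\qquad(2\le j\le s).
\end{equation}
We claim that $\Sigma_j\ge2x(j-4)+6$ for $2\le j\le s$.
\begin{itemize}
\item For $j=2$, use \eqref{c2} and $4-2x\ge6-4x$.
\item For $j=3$, add $\kz_1+\kz_2\ge4-2x$ and $\kz_1+\kz_3\ge2$. The latter follows from \eqref{A} or \eqref{B}.
\item For $j=4\le r$, the pairs $(1,3)$ and $(2,4)$ contribute $10-2x\ge6$.
\item For $j=5\le r$, the pair $(1,5)$ contributes a further $6-x\ge2x$.
\item For every other $j\ge4$ we have $j>r$ or $j\ge6$. Then $\kz_j\ge2x$, and we use induction.
\end{itemize}
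Next, $\Sigma^*\ge2x(s-4)+6+2\eta$. This is immediate unless $\eta=1$ and $\kz_s<2$. In that event $s=r\in\{2,3\}$ and $\Sigma^*\ge2(\kz_1+\kz_s)$. By \eqref{A}, this is at least $8-4x$ for $s=2$ and at least $8-2x$ for $s=3$, as required. With $m_0=s-1+\eta$, the inequality just proved reads
\[
4x+\Sigma^*\ge2(2-x)(m_0+2)+2(x-1)\ell .
\]

Put $\lz=\min\{\kz_1,2-x\}$ and $\mu=2-x-\lz\ge0$. The difference $\Sigma-\Sigma^*$ consists of $d-2$ terms $\kz_1\ge\lz$ and $m-m_0$ terms $\kz_j$ with $j\ge2$. By \eqref{c2}, each of the latter is at least $\lz+2\mu$. Hence
\[
4x+\Sigma\ge\lz(n+m_0+2)+2\mu(m+2)+2(x-1)\ell\ge2\rho^*,
\]
because $\lz+\mu+(x-1)=1$.

\emph{Case 3: $0\le x<1$.} Here $\kz_1\ge1-x$, and \eqref{A} and \eqref{B} give $\kz_1+\kz_j\ge3-x$ for all $j\ge2$. Thus
\[
4x+\Sigma\ge\kz_1n+2(1-\kz_1)m+4x+(1-x)m' .
\]
Since $\kz_1\ge1-x$ and $m'\le4$, we have $4x+(1-x)m'\ge4(1-\kz_1)+\kz_1m'$. Therefore
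\[
4x+\Sigma\ge\kz_1(n+m')+2(1-\kz_1)(m+2)\ge2\rho^* .\qedhere
\]
\end{proof}

\subsection{Riesz means}

Define
\[
\Delta_b(y)=\omega_mK^{-m}\sum_{v\in\Lambda_b'}(y-|v|^2)_+^{m/2}-\omega_nK^{-n}y^{n/2},\qquad \Delta=\sum_b\Delta_b .
\]
The section of $\cB_1$ above $v$ has volume $f_\cB(v)=\omega_m(1-|v|^2)_+^{m/2}$. Its Fourier transform is a restriction of that of the unit ball in $\rr^n$. So, for $|\zeta|\ge1$,
\begin{equation}\label{bes}
\widehat f_\cB(\zeta)=\frac{J_{n/2}(2\pi|\zeta|)}{|\zeta|^{n/2}}
=\frac{\cos\big(2\pi|\zeta|-\frac{(n+1)\pi}4\big)}{\pi|\zeta|^{(n+1)/2}}+O\big(|\zeta|^{-(n+3)/2}\big).
\end{equation}
The next estimate is classical in substance. We include its proof for completeness.

\begin{lemma}\label{riesz}
We have $\Delta_b(t^2)\lap t^{n-\rho_1}$, where $\rho_1=\frac{n+1}2$ if $d\le m+1$, and $\rho_1=\min\{\frac n2,m+2\}$ otherwise. If $G$ is not exceptional, then $\rho_1\ge\rho$.
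\end{lemma}

\begin{proof}
Suppose first that $d\le m+1$, that is, $(n+1)/2\ge d$. The function $f_\cB$ is H\"older continuous of order $1/2$. Mollifying it at scale $t^{-2n}$ therefore changes $t^m\sum_vf_\cB(v/t)$ by $O(1)$. Poisson summation and \eqref{bes} then give
\[
|\Delta_b(t^2)|\lesssim1+t^n\sum_{0\ne\xi\in K^{-1}\zz^d}\frac{|t\xi|^{-(n+1)/2}}{1+t^{1-2n}|\xi|}\lesssim t^{(n-1)/2}\log t .
\]

For general $d$, use the Laplace inversion formula
\[
(1-y)_+^{m/2}=c_m\int_\rr e^{\pi(1-\ii\tau)(1-y)}(1-\ii\tau)^{-m/2-1}\,d\tau
\]
with $y=|v|^2/t^2$. Comparing the sum over $v$ with the integral over $v$, we get
\[
|\Delta_b(t^2)|\lesssim t^n\int_\rr\Big|\prod_{k\le d}\vartheta_k(\tau)-(1-\ii\tau)^{-d/2}\Big|\,\frac{d\tau}{(1+|\tau|)^{m/2+1}} .
\]
By \eqref{cont} and \eqref{F1}, this is $\lap t^n(t^{-n/2}+t^{-m-2})$.

Finally, $n/2\ge m+2$ when $d\ge m+4$, and $n/2\ge\ell$ when $d-m\in\{2,3\}$ and $G$ is not exceptional. This proves the last assertion.
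\end{proof}

When $s=2$, the section of $\cK_1$ above $v$ has volume $f_\cK(v)=\omega_m(1-|v|^4)_+^{m/2}$. It can be expressed through Riesz means of the same order. Expand $(1+y)^{m/2}$ in powers of $1-y$, and use the identity
\[
\int_0^1(1-c)^{l-1}(c-y)_+^{m/2}\,dc=\mathrm B(\tfrac m2+1,l)\,(1-y)_+^{m/2+l},\qquad y\ge0,\ l\ge1 .
\]
The result is
\begin{equation}\label{mu}
(1-y^2)_+^{m/2}=\int_{[0,1]}(c-y)_+^{m/2}\,d\mu(c),\qquad y\ge0 .
\end{equation}
Here $\mu$ is the sum of the mass $2^{m/2}$ at $c=1$ and a density given by a power series in $1-c$ that converges for $|1-c|<2$. In particular, the density is smooth on $[0,1]$. It follows that
\begin{equation}\label{besK}
\widehat f_\cK(\zeta)=|\zeta|^{-n/2}\int c^{n/4}J_{n/2}(2\pi\sqrt c\,|\zeta|)\,d\mu(c)=2^{m/2}\widehat f_\cB(\zeta)+O\big(|\zeta|^{-(n+3)/2}\big).
\end{equation}
For the last step, integrate the smooth part by parts against the primitive $(\pi|\zeta|)^{-1}c^{(n+2)/4}J_{n/2+1}(2\pi\sqrt c\,|\zeta|)$.

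For either family of balls, let $\widetilde\cE$ be the error term obtained when the count over $z$ in each coset is replaced by $K^{-m}$ times the volume of the section. Thus
\begin{equation}\label{semi}
\widetilde\cE_\cB(t)=t^{Q-n}\Delta(t^2),\qquad \widetilde\cE_\cK(t)=t^{Q-n}\int\Delta(ct^2)\,d\mu(c).
\end{equation}

\subsection{The upper bounds}

Put $T=t^{2s}$. Fix a smooth nonincreasing function $\psi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Set
\[
\chi_+(y)=\psi(-y)\,\psi(T(y-1)),\qquad \chi_-(y)=\psi(-y)\,\psi(T(y-1)+1).
\]
Then $\chi_-\le\mathbf 1_{[0,1]}\le\chi_+$ on $[0,\infty)$. Fourier inversion for $e^{\pi y}\chi_\pm(y)$ gives
\[
\chi_\pm(y)=\int_\rr g_\pm(\tau)\,e^{-\pi(1-\ii\tau)y}\,d\tau,
\]
where
\begin{equation}\label{g}
|g_\pm(\tau)|\lesssim(1+|\tau|)^{-1}(1+|\tau|/T)^{-1},\qquad |g_+(\tau)-g_-(\tau)|\lesssim T^{-1}.
\end{equation}
In particular, $\int_{|\tau|>T^2}|g_\pm|\lesssim T^{-1}\le t^{-\rho^*}$.

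\begin{proposition}\label{red}
For every $G$, exceptional or not, $\cE_\cB(t)-t^{Q-n}\Delta(t^2)\lap t^{Q-\rho^*}$.
\end{proposition}

\begin{proof}
Fix a coset $\Lambda_b$ and put $E(x)=\sum_kx_k^2t^{-2w_k}$. Consider
\begin{align*}
S_\pm&=\sum_{x\in\Lambda_b}\chi_\pm(E(x))=K^{-n}t^Q\int_\rr g_\pm\prod_{k\le n}\vartheta_k\,d\tau,\\
\widetilde S_\pm&=K^{-m}\sum_{v\in\Lambda_b'}\int_{\rr^m}\chi_\pm(E(v,z))\,dz=K^{-n}t^Q\int_\rr g_\pm\,(1-\ii\tau)^{-m/2}\prod_{k\le d}\vartheta_k\,d\tau .
\end{align*}
For $|\tau|\le t^{2-\ez}$ the two integrands agree up to a negligible error, by \eqref{cont}. The rest of the second integral is $\lap t^{-\rho^*}$, by \eqref{F2}.

In the first integral, the range $t^{2-\ez}\le|\tau|\le t^2$ is also covered by \eqref{F2}, since there $H_i\gtrsim|\tau|$ for all $i\ge2$. The range $t^2\le|\tau|\le T^2$ is covered by Proposition \ref{mean}, and the range $|\tau|>T^2$ by \eqref{g}. Hence $S_\pm-\widetilde S_\pm\lap t^{Q-\rho^*}$.

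Next, since $d\ge2$ and $m\ge1$, the estimates \eqref{g} and \eqref{F2} give
\[
\widetilde S_+-\widetilde S_-\lap t^{Q-\rho^*}+\frac{t^Q}T\int_0^{t^2}H_1^{-1}(1+\tau)^{-1/2}\,d\tau\lap t^{Q-\rho^*}.
\]
Indeed, by \eqref{H2} the block $[U,2U]$ contributes $\lap U^{1/2}/\min\{U,t\}\le1$ to the last integral.

Now $\#(\Lambda_b\cap\cB_t)$ lies between $S_-$ and $S_+$, while $\omega_nK^{-n}t^Q+t^{Q-n}\Delta_b(t^2)$ lies between $\widetilde S_-$ and $\widetilde S_+$. Summing over $b$ completes the proof.
\end{proof}

\begin{proposition}\label{upK}
If $s=2$ and $m\ge3$, then $\cE_\cK(t)\lap t^{Q-\rho}$.
\end{proposition}

\begin{proof}
Since $m\le d(d-1)/2$, either $d=m=3$ and $\rho=7/2$, or $d\ge4$ and $\rho=4$. In both cases $\rho=2+\frac12\min\{d,4\}$. The group is not exceptional, because $d-m\ge2$ implies $n\ge8$.

Define $S_\pm$ and $\widetilde S_\pm$ as above, but with $E(v,z)=(|v|^4+|z|^2)/t^4$. In their integral representations, $\prod_{k\le d}\vartheta_k$ is replaced by the bounded function
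\[
F(\tau)=(K/t)^d\sum_{v\in\Lambda_b'}e^{-\pi(1-\ii\tau)|v|^4/t^4}.
\]
Put $L=K^2t^2$. Each $K^2|v|^2$ is an integer $l$, and detecting its value by additive characters gives
\[
F(\tau)=\int_0^1\prod_{k\le d}\vartheta_k(2L\beta)\ \sum_{l\in\zz}e^{\pi l/L}\,e^{-\pi(1-\ii\tau)l^2/L^2}e(-\beta l)\,d\beta .
\]
Lemma \ref{theta}, in the variable $l-L/2$, bounds the inner sum by $O(LH_L(\tau)^{-1/2})$. By \eqref{H2} we have $\int_0^{2L}H_1^{-2}\lap1$. H\"older's inequality then gives $\int_0^1H_1(2L\beta)^{-d/2}\,d\beta\lap t^{-\min\{d,4\}/2}$. Hence
\[
F(\tau)\lap t^{4-\rho}H_L(\tau)^{-1/2}.
\]

For $t^{2-\ez}\le U\le T^2$, it follows from \eqref{H2}, H\"older's inequality and $m\ge3$ that
\[
\big\langle H_L^{-1/2}\,(H_2^{-m/2}+\tau^{-m/2})\big\rangle_U\lap t^{-4}.
\]
Together with \eqref{cont} and \eqref{g}, this shows that $S_\pm-\widetilde S_\pm\lap t^{Q-\rho}$.

Both $\sum_b\widetilde S_\pm$ lie between the values of $D_\Gamma\vol(\cK_1)u^Q+\widetilde\cE_\cK(u)$ at $u=t(1\pm1/T)^{1/4}$. By \eqref{semi} and Lemma \ref{riesz}, these values differ from $D_\Gamma\vol(\cK_1)t^Q$ by $\lap t^{Q-\rho}$.
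\end{proof}

\subsection{The lower bounds}

Slowly oscillating test functions do not distinguish $\cE$ from $\widetilde\cE$.

\begin{lemma}\label{test}
Let $\Phi$ be smooth and supported in $[t,2t]$, with $|\Phi^{(j)}|\lesssim_j t^{j(1-\ez)}$ for all $j\ge0$. Then, for either family of balls,
\[
\int\big(\cE(u)-\widetilde\cE(u)\big)\Phi(u)\,du=O(1).
\]
\end{lemma}

\begin{proof}
Let $\cN$ be the homogeneous norm whose balls are being counted. It is smooth away from the origin. Put $\Psi(x)=\int_{\cN(x)}^\infty\Phi(u)\,du$. This function is smooth, constant for $\cN\le t$, and zero for $\cN\ge2t$. The integral in the lemma equals
\[
\sum_b\Big(\sum_{x\in\Lambda_b}\Psi(x)-K^{-m}\sum_{v\in\Lambda_b'}\int\Psi(v,z)\,dz\Big).
\]
Where $t\le\cN\le2t$, homogeneity shows that the $z$-derivatives of $\cN$ of order $j$ are $O(t^{1-2j})$. By the chain rule, the $z$-derivatives of $\Psi$ of order $j\ge1$ are $O_j(t^{-j\ez})$. Poisson summation in $z$, with $j$ large, proves the lemma.
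\end{proof}

\begin{proposition}\label{low}
The optimal order of $\cE_\cB$ is at least $Q-\rho$. The same holds for $\cE_\cK$ when $s=2$ and $m\ge3$.
\end{proposition}

\begin{proof}
Fix a nonzero smooth function $\phi\ge0$ supported in $[1,2]$. We treat the three terms of \eqref{rho} in turn.

\emph{The term $(n+1)/2$.} We may assume $d\le m+2$, since otherwise $(n+1)/2\ge m+2$. For $\xi\in K^{-1}\zz^d$ put $c_\xi=\sum_be(\xi\cdot b')$. There is a $\lz>0$ with
\begin{equation}\label{shell}
\sum_{|\xi|=\lz}c_\xi\ne0 .
\end{equation}
Otherwise Poisson summation would show that $\sum_b\sum_{v\in\Lambda_b'}e^{-\pi y|v|^2}$ is a constant multiple of $y^{-d/2}$. That is impossible as $y\to\infty$, because $0\in\Gamma$.

Take $\Phi(u)=(t/u)^{Q-(n+1)/2}\phi(u/t)\,e(-\lz u)$, and let $f$ be $f_\cB$ or $f_\cK$. Poisson summation for the smooth function $v\mapsto\int\Psi(v,z)\,dz$ gives
\[
\int\widetilde\cE\,\Phi\,du=K^{-n}\sum_{\xi\ne0}c_\xi\int u^Q\widehat f(u\xi)\,\Phi(u)\,du .
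\]
Insert \eqref{bes} and \eqref{besK}. The error terms are summable, since $(n+3)/2>d$. The main terms with $|\xi|\ne\lz$ are negligible, by integration by parts. By \eqref{shell}, the right side is therefore $t^{Q-(n+1)/2}(ct+O(1))$ with $c\ne0$. Lemma \ref{test} now gives $\sup_{[t,2t]}|\cE|\gtrsim t^{Q-(n+1)/2}$ for both families.

\emph{The term $m+2$.} This is needed only for $\cE_\cB$. Choose a prime $p\in[t^\ez,2t^\ez]$, which does not divide $2K$ when $t$ is large. Put $\alpha=K^2/p$ and
\[
I=\int\Delta(y)\,\phi(y/t^2)\,e(\alpha y)\,dy .
\]
Substitute $y=u^2$ and apply Lemma \ref{test} with $\Phi(u)=(u/t)^{n-Q+1}\phi(u^2/t^2)e(\alpha u^2)$. Since $Q>n$, this gives
\begin{equation}\label{Iup}
|I|\lesssim1+t^{n-Q+2}\sup_{[t,2t]}|\cE_\cB| .
\end{equation}

To evaluate $I$ we use Erd\'elyi's endpoint formula \cite[\S2.8]{Erd}. For $\gamma>0$ and $\lz\to\infty$, uniformly for $\varphi$ in a bounded subset of $C_c^\infty(\rr)$,
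\[
\int_0^\infty y^\gamma\varphi(y)\,e(\lz y)\,dy=C_\gamma\,\varphi(0)\,\lz^{-\gamma-1}+O(\lz^{-\gamma-2}),\qquad C_\gamma\ne0 .
\]
Apply this to each term of $\Delta$, with $\gamma=m/2$ and $\lz=\alpha t^2$. The term $y^{n/2}$ contributes $O(1)$, by integration by parts. Hence, for a constant $C'\ne0$,
\[
I=C'\alpha^{-m/2-1}\Big(\sum_b\sum_{v\in\Lambda_b'}\phi(|v|^2/t^2)\,e(\alpha|v|^2)+O(pt^{d-2})\Big).
\]

Write $Kv=Kb'+K^2k$ with $k\in\zz^d$, and split $k$ into residue classes modulo $p$. Then $Kv$ runs over all classes modulo $p$, and $\alpha|v|^2=|Kv|^2/p$. For every $b$, the sum over $v$ therefore equals
\[
\Big(\sum_{a\bmod p}e(a^2/p)\Big)^d\Big(\frac t{pK}\Big)^d\int_{\rr^d}\phi(|v|^2)\,dv+O(pt^{d-1}).
\]
The Gauss sum has modulus $\sqrt p$, so $|I|\gtrsim t^{d-d\ez/2}$. Comparing with \eqref{Iup}, we find $\sup_{[t,2t]}|\cE_\cB|\gtrsim t^{Q-m-2-d\ez/2}$.

\emph{The term $\ell$.} For Cygan--Kor\'anyi balls, $\ell=4$, and $|v|^4+|z|^2$ takes values in $K^{-4}\zz$ on $\Gamma$. The count is thus constant while $t^4$ crosses an interval of length $K^{-4}$. Over that interval the main term grows by $\gtrsim t^{Q-4}$.

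For Hebisch--Sikora balls we find many lattice points on one sphere. Let $t=Ka$ with $a$ an odd positive integer, and put $w=w_{n-2}$. For $k\le n-3$, choose any even integers $y_k$ with $|y_k|\le a^{w_k}/(2n)$. Then
\[
M=a^{2w}-\sum_{k\le n-3}a^{2(w-w_k)}y_k^2
\]
satisfies $M\equiv1\pmod4$ and $M\ge a^{2w}/2$. By the theorems of Gauss and Siegel, every positive $M\equiv1\pmod 4$ has $\gtrsim M^{1/2-\ez}$ representations $M=y_{n-2}^2+y_{n-1}^2+y_n^2$. For each representation set
\[
x_k=K^{w_k}y_k\quad(k\le n-3),\qquad x_k=K^{w_k}a^{w_k-w}y_k\quad(k\ge n-2).
\]
These are distinct points of $K\zz^n\subset\Gamma$, and they satisfy $\sum_kx_k^2t^{-2w_k}=1$. Their number is
\[
\gtrsim t^{w_1+\dots+w_{n-2}-2s\ez}=t^{Q-\ell-2s\ez},
\]
and $\cE_\cB$ jumps by at least this amount at $t$. Since $\ez$ is arbitrarily small, the proposition follows.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

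Proposition \ref{red} and Lemma \ref{riesz} give
\[
\cE_\cB(t)\lap t^{Q-\rho_1}+t^{Q-\rho^*}.
\]
If $G$ is not exceptional, both $\rho_1$ and $\rho^*$ are at least $\rho$. If $G$ is exceptional, then $m+2\ge(n+1)/2$ and $2\ell\ge n+1$, so $\rho=(n+1)/2$ and $\rho_1=n/2$. With Proposition \ref{low}, this proves parts (i) and (ii) of Theorem \ref{T1}.

Under the hypotheses of part (iii) we have $m\ge2$, $\rho^*=n/2+1$ and $(n+1)/2>d$. The Poisson series
\[
\Delta(t^2)=K^{-n}t^n\sum_{\xi\ne0}c_\xi\,\widehat f_\cB(t\xi)
\]
then converges absolutely. Proposition \ref{red} and \eqref{bes} give the stated formula, with
\[
P(t)=\frac1{\pi K^n}\sum_{0\ne\xi\in K^{-1}\zz^d}\frac{c_\xi}{|\xi|^{(n+1)/2}}\cos\Big(2\pi|\xi|t-\frac{(n+1)\pi}4\Big).
\]
This series converges uniformly, and $P$ is not identically zero by \eqref{shell}.

Theorem \ref{T2} follows from Propositions \ref{upK} and \ref{low}.\qed

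\end{document}
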